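# A short proof of centralizer rigidity for discretized Anosov flows in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthelmé and Gogolev proved that a volume-preserving discretized Anosov flow on a 3-manifold whose fundamental group is not virtually solvable either has virtually trivial centralizer or embeds in a smooth Anosov flow. We prove this by counting periodic orbits in a rectangle and applying Hölder's theorem on free actions on the line. The proof uses no mapping class groups, ergodicity, disintegration of volume or Lie group theory. The accessibility it needs is proved in two paragraphs.

## 1. Introduction

Let $M$ be a closed connected 3-manifold. Let $f$ be a $C^\infty$ partially hyperbolic diffeomorphism of $M$, with splitting $TM=E^s\oplus E^c\oplus E^u$ into lines. It is a *discretized Anosov flow* if $f(x)=\varphi^{h(x)}(x)$ for a topological Anosov flow $\varphi$ and a continuous function $h>0$. Let $\mathcal Z(f)$ be the group of $C^1$ diffeomorphisms commuting with $f$.

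**Theorem.** *Let $f$ be a discretized Anosov flow, with $\pi_1(M)$ not virtually solvable. Suppose that $f$ preserves a volume, or merely that the closed orbits of $\varphi$ are dense. Then one of the following holds.*

1. *$\langle f\rangle$ has finite index in $\mathcal Z(f)$.*
2. *$f=\psi^1$ for a $C^\infty$ Anosov flow $\psi$, and $\{\psi^t\}_{t\in\mathbb R}$ is a central subgroup of finite index in $\mathcal Z(f)$.*

This contains the main theorem of Barthelmé and Gogolev [BG].

### Previous proofs

Damjanović, Wilkinson and Xu [DWX] proved the dichotomy for conservative perturbations of time-one maps of certain geodesic flows. The proof in [BG] follows their scheme and has two halves.

The first half shows that the subgroup of $\mathcal Z(f)$ fixing every center leaf has finite index. It uses the classification of self orbit equivalences homotopic to the identity, a rigidity theorem of Barbot, a theorem of Adachi, and the virtual torsion-freeness of mapping class groups of 3-manifolds.

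The second half analyses this subgroup. It uses the accessibility theorem of Fenley and Potrie [FP1], the ergodicity of accessible systems, and the Avila–Viana–Wilkinson dichotomy for the disintegration of volume along center leaves [AVW].

Wang [W] later proved a general theorem that center-fixing centralizers are Lie groups, and used it to remove the volume hypothesis. That theorem addresses the second half. For the first half, I know of no earlier argument in this generality other than that of [BG].

### What is new

The contribution is the proof. I claim no novelty for the statement.

* **Finite index** (§4) follows from one observation: a symmetry that maps a rectangle of the orbit space into itself, preserving orientations, acts trivially on the orbit space. This replaces all four inputs of the first half.
* **Accessibility** (Lemma 5) follows from a covering space argument.
* **The dichotomy** (Proposition 6) is the fact that a subgroup of $\mathbb R$ is cyclic or dense. This replaces both the theorem of [AVW] and the Lie group theorem of [W].

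Section 6 then proves smoothness from three classical regularity theorems.

Several ideas come from elsewhere. That the centralizer permutes finite sets of closed center leaves is from [DWX, BG]. The use of oppositely oriented closed orbits to obtain accessibility is from [FP2]. Exploiting commutation with holonomies, and gaining regularity through bunching, normal forms and Journé's lemma, follows [AVW, DWX, W]. Lemmas 1 and 2 are known (see [BFFP, Ma]), and we include short proofs.

## 2. Quoted results

Fix a smooth Riemannian metric. Let $\Gamma=\pi_1(M)$ act on the universal cover $\widetilde M$. Lifted foliations keep their names.

### Anosov flows

**(F1)** The orbits of $\varphi$ form a foliation $W^c$ tangent to $E^c$. The weak foliations $W^{cs},W^{cu}$ of $\varphi$ are tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$. They are subfoliated by the strong foliations $W^s,W^u$ of $f$, respectively. See [Ma, Proposition 3.1 and Theorem B].

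**(F2)** The center leaves in $\widetilde M$ are lines, and they are the fibres of a bundle $\pi:\widetilde M\to\mathcal O$ over a topological plane. The foliations $W^{cs},W^{cu}$ project to transverse foliations of $\mathcal O$ by lines, called *s-leaves* and *u-leaves*. An s-leaf meets a u-leaf at most once. See [Ba, Fe1], and [BM] for topological flows.

**(F3)** There are finitely many closed orbits of period below any given bound. Every recurrent point is a limit of periodic points. A nontrivial element of $\Gamma$ that fixes $o\in\mathcal O$ fixes no other point of the u-leaf of $o$. See [BM].

**(F4)** Suppose that $\varphi$ is not orbit equivalent to a suspension, as is the case when $\Gamma$ is not virtually solvable. Then some $a\in\Gamma$ preserves two center lines, moving one forward and the other backward. This is due to Barbot and Fenley [Ba, Fe1, Fe2]. For topological flows see [FP2, Proposition 2.4 and the discussion after it].

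If $f$ preserves a volume, then $f$-recurrent points are dense. They are $\varphi$-recurrent, so closed orbits are dense by (F3). This is our only use of the volume.

### Hölder's theorem

If a group $G$ acts freely on $\mathbb R$ by homeomorphisms, there is an injective homomorphism $\tau:G\to\mathbb R$ such that $\tau(g)>0$ exactly when $g(x)>x$ for all $x$. See [Gh, §6].

### Regularity

These results are needed only in §6. Call a family of $C^\infty$ maps *uniformly smooth* if the maps and all their derivatives depend continuously on the parameter. By Arzelà–Ascoli, it suffices that the maps depend continuously on the parameter and that the derivatives of each order are locally uniformly bounded.

**(R1)** Suppose that for every $\varepsilon>0$ there is $C$ such that
$$\|Df^n|_{E^c}\|\le Ce^{\varepsilon|n|}\qquad(n\in\mathbb Z).\tag{1}$$
Then $f$ is $r$-normally hyperbolic and $r$-bunched for every $r$. Consequently the leaves of $W^c,W^{cs},W^{cu}$ are uniformly smooth [HPS], and so are the local stable and unstable holonomies between center leaves [PSW, Theorem B].

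**(R2)** Since $\dim E^s=1$, there is a uniformly smooth family of diffeomorphisms $\Phi_x:E^s_x\to W^s(x)$ with $\Phi_x(0)=x$, $D_0\Phi_x=\mathrm{id}$ and $f\circ\Phi_x=\Phi_{fx}\circ D_xf$. The same holds for $W^u$. This is the nonstationary linearization of [KL].

**(R3)** Given two transverse continuous foliations of complementary dimensions with uniformly smooth leaves, a function that is uniformly smooth along the leaves of both is $C^\infty$ [J].

## 3. The action on the orbit space

We regard a point of $\mathcal O$ as a center line, ordered by the flow. Let $F$ be the lift of $f$ obtained by following the lifted flow for time $h$. The center arcs $[x,Fx]$ have bounded length, and the arcs $[F^nx,F^{n+1}x]$, $n\in\mathbb Z$, cover the center line of $x$.

A *rectangle* is an embedded product of two nondegenerate compact intervals in $\mathcal O$, with horizontals in u-leaves and verticals in s-leaves. By (F2) it is determined by any one horizontal $I$ and any one vertical $J$, and we write it $I\times J$. Every compact leaf segment lies in the interior of a thin rectangle.

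A *polygon* is a finite concatenation of leaf segments. By connectedness, any two points of $\mathcal O$ are joined by a polygon.

**Lemma 1.** *The map $\pi$ sends each stable leaf homeomorphically onto an s-leaf, and each unstable leaf homeomorphically onto a u-leaf.*

*Proof.* On a stable leaf, $\pi$ is a local homeomorphism between lines, so it is injective. We prove surjectivity.

Suppose that a stable arc joins a point $x$ of a center line $p$ to a point $y$ of a center line $q$. The stable distance from $F^nx$ to $F^ny$ tends to $0$, while $[F^nx,F^{n+1}x]$ has bounded length. So for large $n$, every stable leaf through this center arc meets $q$. Applying powers of $F$, we see that *every* stable leaf through $p$ meets $q$.

Hence being joined by a stable arc is an equivalence relation on the center lines of a $W^{cs}$-leaf. Its classes are open, so there is only one. This gives surjectivity. The unstable case is symmetric. ∎

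Let $\widetilde{\mathcal Z}$ be the group of all lifts of elements of $\mathcal Z(f)$, so that $\mathcal Z(f)=\widetilde{\mathcal Z}/\Gamma$. By uniqueness of the splitting and of the strong foliations, $\widetilde{\mathcal Z}$ preserves $W^s$ and $W^u$.

**Lemma 2.** *Every $g\in\widetilde{\mathcal Z}$ maps center lines to center lines.*

*Proof.* Let $\sigma\subset[x,Fx]$ be a center arc so short that $Y=g\sigma$ projects into a rectangle. The map $g$ is Lipschitz, and $F^nY$ is a deck translate of $gF^n\sigma$. So the sets $F^nY$, $n\in\mathbb Z$, have bounded diameter.

Suppose that $y,y'\in Y$ lie in different $W^{cs}$-leaves. By (F2) and Lemma 1, $W^u(y)\cap W^{cs}(y')$ is a single point $z\ne y$. Then $F^nz$ is the only point of $W^u(F^ny)\cap W^{cs}(F^ny')$, and its unstable distance from $F^ny$ tends to infinity. By local product structure, $d(F^ny,F^ny')\ge\delta$ for all large $n$, where $\delta>0$ depends only on the foliations.

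A set of bounded diameter in $\widetilde M$ contains boundedly many $\delta$-separated points. So $Y$ meets only finitely many $W^{cs}$-leaves. Being connected, it lies in one. Using $F^{-1}$, it also lies in one $W^{cu}$-leaf, and hence in one center line. The same argument applies to $g^{-1}$. ∎

Thus $\widetilde{\mathcal Z}$ acts on $\mathcal O$, and by Lemma 1 it preserves both foliations. **Let $G$ be the kernel of this action.** It contains $F$, and $G\cap\Gamma=1$ by (F3). Both $G$ and $\Gamma$ are normal, so they commute.

For $g\in\widetilde{\mathcal Z}$, the commutator $gFg^{-1}F^{-1}$ lies in $G\cap\Gamma$. So $g$ commutes with $F$, and in particular it preserves the order on center lines.

## 4. Finite index

For $N\ge1$ let
$$P_N=\{\pi(x):\ ax\in(x,F^Nx]\text{ for some }a\in\Gamma\}\subset\mathcal O .$$
This set is $\widetilde{\mathcal Z}$-invariant, since $\widetilde{\mathcal Z}$ normalizes $\Gamma$ and commutes with $F$. Its points are lifts of closed orbits of period at most $N\max h$. By (F3), $P_N/\Gamma$ is finite.

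Moreover, $P_N$ meets every rectangle in a finite set. Indeed, a rectangle is the projection of a compact subset of $\widetilde M$, and such a subset meets only finitely many lifts of a given closed orbit.

Finally, the sets $P_N$ increase and their union contains all lifts of closed orbits. So this union is dense in $\mathcal O$.

Orient the two foliations of $\mathcal O$. Let $\widetilde{\mathcal Z}^+$ be the subgroup, of index at most $4$, that preserves both orientations.

**Lemma 3 (rectangles are rigid).** *If $g\in\widetilde{\mathcal Z}^+$ and $gR\subset R$ for some rectangle $R$, then $g\in G$.*

*Proof.* In product coordinates on $R$ we have $g(u,s)=(g_1(u),g_2(s))$, with $g_1,g_2$ increasing. So $g$ maps the finite set $R\cap P_N$ into itself and strictly preserves its lexicographic order. It therefore fixes this set pointwise. By density, $g$ is the identity on $R$.

Let $V\neq\emptyset$ be the interior of the fixed set of $g$ in $\mathcal O$. Take $x\in V$, another point $y$ on its s-leaf, and a point $z$ beyond $y$ on that leaf. Choose a u-segment $I\subset V$ around $x$, so short that the rectangle $R'=I\times[x,z]$ exists.

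Then $gR'=I\times[x,gz]$, and $gz$ lies on the same side of $x$ as $z$. So $g$ or $g^{-1}$ maps $R'$ into itself. By the first paragraph, $g$ is the identity on $R'$, and hence $y\in V$.

Thus $V$ is a union of s-leaves, and likewise of u-leaves. It follows that $V=\mathcal O$. ∎

**Proposition 4.** *The group $G$ projects isomorphically onto a finite-index subgroup of $\mathcal Z(f)$.*

*Proof.* We must show that $\widetilde{\mathcal Z}/\Gamma G$ is finite. Fix $o\in\bigcup_NP_N$, and let $S$ be its stabilizer in $\widetilde{\mathcal Z}^+$. Since $\widetilde{\mathcal Z}^+$ permutes each finite set $P_N/\Gamma$, the subgroup $\Gamma S$ has finite index. So it suffices to show that $S$ has finite image modulo $\Gamma G$.

Identify each of the two positive half-leaves at $o$ with $[0,\infty)$, in such a way that the rectangle $Q=[0,1]\times[0,1]$ exists. The group $S$ acts on both half-leaves. By (F3), some $a\in\Gamma\cap S$ satisfies $a(u)>u$ for all $u>0$ on the unstable half-leaf.

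By density, there are $N$ and a point $p=(u_0,s_0)\in P_N$ in the interior of $Q$ with $a(u_0)\le1$. Put $R=[0,u_0]\times[0,s_0]$.

Let $g\in S$. After multiplying it on the left by a power of $a$, we may assume that
$$u_0\le g(u_0)<a(u_0).$$
Then $g(s_0)\le s_0$, since otherwise $gR\supsetneq R$, contradicting Lemma 3 for $g^{-1}$. Hence $gp$ lies in the finite set $Q\cap P_N$.

If two such elements satisfy $gp=g'p$, then $gR=g'R$, and $g^{-1}g'\in G$ by Lemma 3. So there are finitely many classes modulo $\Gamma G$. ∎

## 5. The dichotomy

If $p,q\in\mathcal O$ lie on one s-leaf, Lemma 1 shows that sliding along stable leaves is a homeomorphism from the line $p$ to the line $q$. The same holds for u-leaves. A composition of such maps along a polygon is called a *holonomy*.

Elements of $G$ preserve every center line and both strong foliations. Therefore **$G$ commutes with all holonomies**.

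Fix a center line $\ell$ that covers a closed orbit, and let $H$ be the group of holonomies from $\ell$ to itself.

Given a rectangle $R$, fix a polygon from $\ell$ to a corner of $R$. Continue it to $q\in R$ by a horizontal and then a vertical segment, and let $\eta_q:\ell\to q$ be the resulting holonomy. By continuity and transversality of the foliations,
$$R\times\ell\to\pi^{-1}(R),\qquad(q,x)\mapsto\eta_q(x),\tag{2}$$
is a homeomorphism. We use these maps as charts.

**Lemma 5 (accessibility).** *The group $H$ acts transitively on $\ell$.*

*Proof.* Suppose not. As $\ell$ is connected, some $H$-orbit $K$ is not open. An orbit with an interior point is open, so $K$ has empty interior and is totally disconnected. Let $A\subset\widetilde M$ be the *accessibility class* of $K$, that is, the set of points joined to $K$ by paths made of stable and unstable arcs. In every chart (2), $A$ is $R\times K$. Any continuous path in $A$ within a chart therefore has constant second coordinate. So the sheets $\operatorname{int}R\times\{x\}$, $x\in K$, of different charts match locally, and they make $A$ a connected covering space of $\mathcal O$. Since $\mathcal O$ is a plane, $A$ is the image of a continuous section of $\pi$.

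Take $a$ from (F4). Then $aA$ is also an accessibility class and the image of a continuous section. It lies strictly above $A$ on one center line and strictly below $A$ on another. As $\mathcal O$ is connected, the two sections meet. But distinct accessibility classes are disjoint, a contradiction. ∎

**Proposition 6.** *Either $\langle F\rangle$ has finite index in $G$, or there is a continuous flow $\psi$ on $\widetilde M$ with the following properties.*

* (a) *It acts freely and transitively on each center line, and commutes with $\Gamma$ and with all holonomies.*
* (b) *$\psi^1=F$, and $G=\{\psi^t:t\in D\}$ for a dense subgroup $D\subset\mathbb R$.*
* (c) *$H=\{\psi^t|_\ell:t\in\mathbb R\}$.*

*Proof.* If $g\in G$ fixes a point of $\ell$, it fixes all images of that point under holonomies. By Lemma 5 it is then the identity. So $G$ acts freely on $\ell$.

Take $\tau:G\to\mathbb R$ from Hölder's theorem, normalized so that $\tau(F)=1$, and put $D=\tau(G)$. If $D$ is cyclic, then $\langle F\rangle$ has finite index in $G$. Otherwise $D$ is dense, which we now assume.

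Fix $x_0\in\ell$ and define $T:\ell\to\mathbb R$ by
$$T(x)=\sup\{\tau(g):g\in G,\ gx_0\le x\}.$$
This is finite, because $x$ lies between two $F$-iterates of $x_0$. The function $T$ is nondecreasing and satisfies $T\circ g=T+\tau(g)$. Its image is dense, so it is continuous and onto.

We claim that $T$ is injective. Choose $g_n\ne\mathrm{id}$ in $G$ with $\tau(g_n)\to0$. All but countably many level sets of $T$ are single points. If $\{x\}$ is such a level set, then $g_nx\to x$. Since $H$ is transitive and commutes with $G$, it follows that $g_ny\to y$ for every $y\in\ell$. But $T(g_ny)\ne T(y)$, so $T$ is constant near no point. This proves the claim.

In the coordinate $T$, the group $G$ acts by a dense group of translations. A homeomorphism commuting with these is itself a translation. As $H$ is transitive, it is the group of all translations. Let $\psi^t|_\ell$ be translation by $t$. This gives (c).

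On any other center line $q$, set $\psi^t=\eta\circ\psi^t|_\ell\circ\eta^{-1}$, where $\eta:\ell\to q$ is a holonomy. Two choices of $\eta$ differ by an element of the abelian group $H$. So $\psi$ is well defined and commutes with all holonomies. It is continuous in the charts (2).

Each $g\in G$ agrees with $\psi^{\tau(g)}$ on $\ell$, and hence everywhere. This gives (b). Finally, $\psi^t$ commutes with $\Gamma$ for $t\in D$, and so for all $t$ by continuity. ∎

## 6. Smoothness

**Proposition 7.** *The flow $\psi$ of Proposition 6 is $C^\infty$.*

*Proof.* **Step 1: estimate (1) holds.** Given $\varepsilon>0$, choose $t\in(0,1)$ so small that $\log\|DF|_{E^c}\|$ varies by at most $\varepsilon$ on every center arc $I_x=[x,\psi^tx]$. By compactness of $M$, the lengths of these arcs lie between two positive constants.

We have $F^nI_x=I_{F^nx}$. By the mean value theorem, $\|DF^n|_{E^c}\|\le C$ at some point of $I_x$, with $C$ independent of $x$ and $n$. By the chain rule, $\log\|DF^n|_{E^c}\|$ varies by at most $\varepsilon|n|$ on $I_x$. This proves (1).

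So (R1) applies. Conjugation by a power of $F$ turns a stable or unstable holonomy along arcs of bounded length into a local one. Hence all holonomies are $C^\infty$ diffeomorphisms, and the family $(\eta_q)_{q\in R}$ in (2) is uniformly smooth.

**Step 2: the orbits are uniformly smooth.** Identify $\ell$ with $\mathbb R$ by arclength. By (c), each $\psi^t|_\ell$ is a $C^\infty$ diffeomorphism. Its derivatives are periodic, because $\ell$ covers a closed orbit. To obtain smoothness in $t$ we use the averaging argument of Bochner and Montgomery [BoM].

For fixed $r$, the function
$$t\longmapsto\max_{1\le j\le r}\ \sup_\ell\,\bigl|(\psi^t|_\ell)^{(j)}\bigr|$$
is finite. It is lower semicontinuous, being a supremum of absolute values of difference quotients. By Baire's theorem it is bounded on some interval, and by the group law it is bounded on every bounded interval.

Let $\rho\ge0$ be a nonzero smooth function with compact support. By these bounds, $w(x)=\int\rho(t)\psi^t(x)\,dt$ is $C^\infty$ on $\ell$, and $w'>0$. Moreover,
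$$w(\psi^sx)=\int\rho(t-s)\,\psi^t(x)\,dt$$
is $C^\infty$ in $s$. Applying $w^{-1}$ shows that $s\mapsto\psi^sx$ is $C^\infty$. Its derivative never vanishes: if it vanished once, the group law and the chain rule would make it vanish identically.

Since $\psi^t(\eta_qx)=\eta_q(\psi^tx)$, the curves $t\mapsto\psi^ty$, for $y\in\widetilde M$, form a uniformly smooth family. Their velocity $X(y)=\partial_t\psi^ty|_{t=0}$ is a continuous vector field spanning $E^c$.

**Step 3: $\psi^t$ is linear along strong leaves.** Lift the maps $\Phi_x$ of (R2) to $\widetilde M$, and identify each $E^s_x$ with $\mathbb R$ using a continuous unit vector field. By (a), $\psi^t$ preserves $W^s$. So
$$B_{t,x}=\Phi_{\psi^tx}^{-1}\circ\psi^t\circ\Phi_x:\mathbb R\to\mathbb R$$
is defined, fixes $0$, and depends continuously on $(t,x)$. Writing $\mu_n(x)=DF^n|_{E^s_x}$, we have
$$B_{t,F^nx}(\mu_n(x)v)=\mu_n(\psi^tx)\,B_{t,x}(v).$$

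If $t\in D$, then $\psi^t$ covers a $C^1$ diffeomorphism of the compact manifold $M$. Differentiating in $v$, and using $\mu_n(x)\to0$ and uniform continuity, we get
$$\frac{B_{t,x}'(v)}{B_{t,x}'(0)}=\frac{B_{t,F^nx}'(\mu_n(x)v)}{B_{t,F^nx}'(0)}\longrightarrow1\qquad(n\to\infty).$$
So $B_{t,x}$ is linear for $t\in D$, and by density it is linear for all $t$. Thus there is a continuous function $\lambda$ such that
$$\Theta_x(t,v):=\psi^t(\Phi_x(v))=\Phi_{\psi^tx}\bigl(\lambda(t,x)\,v\bigr).\tag{3}$$

**Step 4: $X$ is smooth.** By Step 2 and the first expression in (3), every $\partial_t^k\Theta_x$ is locally bounded in $(x,t,v)$. By (R2) and the second expression, so is every $\partial_v^k\Theta_x$.

These bounds imply that all mixed derivatives exist and are locally bounded. Indeed, take local coordinates and multiply by a cutoff function. Integration by parts in each variable separately bounds the Fourier transform by $C_k(1+|\xi|)^{-k}$ for every $k$, locally uniformly in $x$.

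So the family $(\Theta_x)$ is uniformly smooth. At $(0,0)$, the two partial derivatives of $\Theta_x$ span $E^c_x\oplus E^s_x$, so $\Theta_x$ parametrizes $W^{cs}(x)$ near $x$. Since
$$X\circ\Theta_x=\partial_t\Theta_x,$$
the field $X$ is uniformly smooth along $W^{cs}$.

By symmetry, $X$ is uniformly smooth along $W^{cu}$, and in particular along $W^u$. Applying (R3) to the pair $W^{cs},W^u$ shows that $X$ is $C^\infty$. Hence so is its flow $\psi$. ∎

## 7. Proof of the Theorem

By Proposition 4, $G$ embeds in $\mathcal Z(f)$ with finite index, and $F$ maps to $f$. If $\langle F\rangle$ has finite index in $G$, alternative 1 holds.

Otherwise, Propositions 6 and 7 give a $C^\infty$ flow $\psi$ that descends to $M$ and has time-one map $f$. It commutes with $f$, so it preserves $E^s$ and $E^u$. Its generator spans $E^c$, and its time-one map contracts $E^s$ and expands $E^u$. So it is an Anosov flow.

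Each $\psi^t$ is now smooth and therefore belongs to $G$. Thus $G=\{\psi^t\}_{t\in\mathbb R}$. Conjugation by an element of $\widetilde{\mathcal Z}$ is an order-preserving automorphism of $G\cong\mathbb R$ that fixes $\psi^1$, so it is the identity. Hence $G$ is central, and alternative 2 holds. ∎

**Remark.** The other two theorems of [BG], on Seifert and hyperbolic manifolds, use the classification in [BFFP] to obtain a power $f^k$ to which the Theorem applies. Both follow at once. In alternative 1, $\langle f^k\rangle\subset\mathcal Z(f)\subset\mathcal Z(f^k)$. In alternative 2, centrality gives $\{\psi^t\}\subset\mathcal Z(f)\subset\mathcal Z(f^k)$. The equidistribution argument of [BG, §2] is therefore not needed.

## References

[AVW] A. Avila, M. Viana, A. Wilkinson, *Absolute continuity, Lyapunov exponents and rigidity*, I: J. Eur. Math. Soc. 17 (2015); II: Ergodic Theory Dynam. Systems 42 (2022).

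[Ba] T. Barbot, *Caractérisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles*, Ergodic Theory Dynam. Systems 15 (1995).

[BFFP] T. Barthelmé, S. Fenley, S. Frankel, R. Potrie, *Partially hyperbolic diffeomorphisms homotopic to the identity in dimension 3*, Parts I (arXiv:1908.06227) and II.

[BG] T. Barthelmé, A. Gogolev, *Centralizers of partially hyperbolic diffeomorphisms in dimension 3*, arXiv:1911.05532.

[BM] T. Barthelmé, K. Mann, *Pseudo-Anosov flows: a plane approach*, arXiv:2509.15375.

[BoM] S. Bochner, D. Montgomery, *Groups of differentiable and real or complex analytic transformations*, Ann. of Math. 46 (1945).

[DWX] D. Damjanović, A. Wilkinson, D. Xu, *Pathology and asymmetry: centralizer rigidity for partially hyperbolic diffeomorphisms*, Duke Math. J. 170 (2021); arXiv:1902.05201.

[Fe1] S. Fenley, *Anosov flows in 3-manifolds*, Ann. of Math. 139 (1994).

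[Fe2] S. Fenley, *The structure of branching in Anosov flows of 3-manifolds*, Comment. Math. Helv. 73 (1998).

[FP1] S. Fenley, R. Potrie, *Ergodicity of partially hyperbolic diffeomorphisms in hyperbolic 3-manifolds*, Adv. Math. 401 (2022).

[FP2] S. Fenley, R. Potrie, *Accessibility and ergodicity for collapsed Anosov flows*, arXiv:2103.14630.

[Gh] É. Ghys, *Groups acting on the circle*, Enseign. Math. 47 (2001).

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[J] J.-L. Journé, *A regularity lemma for functions of several variables*, Rev. Mat. Iberoamericana 4 (1988).

[KL] A. Katok, J. Lewis, *Local rigidity for certain groups of toral automorphisms*, Israel J. Math. 75 (1991).

[Ma] S. Martinchich, *Global stability of discretized Anosov flows*, arXiv:2204.03825.

[PSW] C. Pugh, M. Shub, A. Wilkinson, *Hölder foliations*, Duke Math. J. 86 (1997).

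[W] Z. W. Wang, *Local centralizer rigidity near elements of the Weyl chamber flow*, arXiv:2309.07282.
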